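\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\sub}{\par\medskip\refstepcounter{subsection}\textbf{\thesubsection.} }
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\Wh}{\mathcal W}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\hra}{\hookrightarrow}
\title{The conjecture of Kudla and Rallis\\ for the generalized doubling method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}\noindent
Let $G$ be the isometry group of a symplectic, quadratic or hermitian space $W$ over a non-archimedean local field, and let $\tau$ be a square-integrable representation of $\GL_k$. The generalized doubling integrals are defined on a representation $I_{W,W}(\tau,s)$ of $G\times G$. For cuspidal $\tau$ we prove
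\[\dim\Hom_{G\times G}(I_{W,W}(\tau,s),\pi\otimes\omega_\tau\pi^\vee)=1\]
for every $s\in\C$ and every irreducible $\pi$. The case $k=1$ is the conjecture of Kudla and Rallis proved by Droschl. For non-cuspidal $\tau$ we prove the same formula outside an explicit set of points $s$. In characteristic $0$ we show that it fails, for suitable $W$ and $\pi$, at each of these points.
\end{abstract}
\textbf{Keywords:} Doubling method, Speh representations, multiplicity one, $p$-adic groups

\section{Introduction}
Throughout, $F$ is a non-archimedean local field in which $2\neq0$, and $E$ is $F$ itself or a quadratic extension of $F$. Fix a non-trivial additive character $\psi$ of $F$ and put $\psi_E=\psi\circ\tr_{E/F}$. Let $W$ be a non-degenerate $\epsilon$-hermitian $E$-space of dimension $n$. Its isometry group $G=G(W)$ is a symplectic, a full orthogonal or a unitary group. Let $W'$ be $W$ with the negated form. We write $\GL_k=\GL_k(E)$ and $\nu=|\det|_E$. The conjugate dual ${}^{\mathfrak c}\sigma^\vee$ of a representation $\sigma$ of $\GL_k$ is denoted by $\sigma^*$. Characters of $E^\times$ are viewed as characters of $G$ through the determinant.

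For a character $\chi$ of $E^\times$, induce $\chi\nu^s$ from the Siegel parabolic subgroup of $G(W\oplus W')$, and call the restriction to $G\times G$ of the result $I_{W,W}(\chi,s)$. The leading term of the doubling zeta integral maps it to $\pi\otimes\chi\pi^\vee$. Kudla and Rallis \cite{KR} conjectured that there is no other such map, whatever the value of $s$.

\begin{mainthm}[Droschl \cite{D1}]\label{T:D}
For all $s\in\C$ and all irreducible representations $\pi$ of $G$, the space $\Hom_{G\times G}(I_{W,W}(\chi,s),\pi\otimes\chi\pi^\vee)$ is one-dimensional.
\end{mainthm}

Droschl has since treated the targets $\pi\otimes\pi'$ for $s\ge0$ in \cite{D2}, and metaplectic groups in \cite{D3}.

The generalized doubling method of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK,CFK,Cai} replaces $\chi$ by a representation $\tau$ of $\GL_k$. We take $\tau$ square-integrable, with central character $\omega_\tau$, and recall the construction. Form the graded space
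\[\V=W'\oplus\bigoplus_{|i|<k}W[i],\qquad \langle x[i],y[j]\rangle=(-1)^i\delta_{i,-j}\langle x,y\rangle ,\]
where $W[i]$ is a copy of $W$ in degree $i$ and $W'$ is an orthogonal summand of degree $0$. Let $e$ be the skew-adjoint map $x[i]\mapsto x[i-1]$ which kills $W'$ and $W[1-k]$. Let $U\subseteq G(\V)$ be the group of all $u$ for which $u-1$ raises degrees, and put $\psi_e(u)=\psi_E(\frac12\tr\, e(u-1))$. The group $G\times G=G(W)\times G(W')$ preserves $(U,\psi_e)$. With $\rho_n(\tau)$ the Speh representation of $\GL_{kn}$ and $P$ the Siegel parabolic subgroup, set
\[I_{W,W}(\tau,s)=\big(\Ind_P^{G(\V)}\rho_n(\tau)\nu^s\big)_{U,\psi_e}.\]
For $k=1$ this is the representation in Theorem \ref{T:D}.

For general $k$ and split groups in characteristic $0$, Gourevitch and Kaplan \cite{GK} proved multiplicity one outside a discrete set of $s$ that depends on $\pi$. They obtained it for all $s$ when $\pi$ is cuspidal, under mild conditions. See \cite{Hou} for a recent refinement. We determine exactly when the analogue of Theorem \ref{T:D} holds for all $W$ and $\pi$. Call $(\tau,s)$ \emph{exceptional} if $\tau$ is not cuspidal and
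\[(\tau\nu^s)^*\cong\tau\nu^{s+d}\quad\text{for an integer }d\ge2 .\]
For example, if $\tau\cong\tau^*$ is not cuspidal, the real exceptional points are $s=-1,-\frac32,-2,\dots$

\begin{mainthm}\label{T:A}
If $(\tau,s)$ is not exceptional, then for every $W$ and every irreducible representation $\pi$ of $G$,
\[\dim\Hom_{G\times G}(I_{W,W}(\tau,s),\pi\otimes\omega_\tau\pi^\vee)=1.\]
In particular this holds for every $k$, every cuspidal $\tau$ and every $s\in\C$.
\end{mainthm}

\begin{mainthm}\label{T:B}
Let $F$ have characteristic $0$ and let $(\tau,s)$ be exceptional. Then there are a space $W$, orthogonal if $E=F$, and an irreducible unitary representation $\pi$ of $G$ for which this dimension is at least $2$.
\end{mainthm}

The smallest instance of Theorem \ref{T:B} is $G=\mathrm O(4,4)$, with $\tau$ the Steinberg representation of $\GL_2$ and $s=-1$.

The proof of Theorem \ref{T:A} does not use Theorem \ref{T:D}. It has three ingredients. The first is a filtration of $I_{W,W}(\tau,s)$ which extends that of \cite{KR}; its boundary components are indexed by partitions. The second is a filtration of the Jacquet module, modelled on those of \cite{Ku} and \cite{D1}. As in \cite{GT} and \cite{D1}, it lets us pass from $\pi$ to a representation of a smaller group. This reduction stops when a single self-dual boundary component is left. The third ingredient is multiplicity one on that component. We deduce it from the first two Laurent coefficients of an intertwining operator. The argument is an analogue, for classical groups, of an idea of Kang, Kashiwara, Kim and Oh \cite{KKKO}, which was brought to $p$-adic $\GL_n$ in \cite{LMi}.

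At an exceptional point there are at least two self-dual boundary components. We prove Theorem \ref{T:B} by comparing the poles of the zeta integral on two of them. We do not compute the exact dimension at these points. Metaplectic and quaternionic groups, and $\tau$ which are not square-integrable, are not considered.

\section{Preliminaries}
\sub Representations are smooth and complex. Induction and Jacquet functors are normalized. A totally isotropic subspace $X$ of dimension $t$ gives a decomposition $W=X\oplus W_t\oplus X^*$ and a parabolic subgroup $P_t=(\GL_t\times G_t)\ltimes N_t$, where $G_t=G(W_t)$. Its modulus is $\nu^{n-t-\epsilon_0}$, with $\epsilon_0=\epsilon$ if $E=F$ and $\epsilon_0=0$ otherwise. We write $g^*$ for the action of $g\in\GL(X)$ on $X^*$. The pullback of an irreducible $\sigma$ along $g\mapsto g^*$ is $\sigma^*$. The Jacquet functor of $P_t$ is $r_t$. Its twist $\bar r_t$ by $g\mapsto g^*$ is right adjoint to induction (Bernstein reciprocity).

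If $\sigma_1\otimes\sigma_2$ is an irreducible constituent of a Jacquet module $r_{(a,b)}(\sigma)$, we call $\sigma_1$ a \emph{left factor} of $\sigma$ when $a>0$, and $\sigma_2$ a \emph{right factor} when $b>0$. Left factors of a representation of $G$ are defined in the same way from the $r_a$. By \emph{support} we mean cuspidal support. The part of a Jacquet module whose general linear factor has a given support is a direct summand. The exponent $\ex(\sigma)$ is the real number for which $\sigma\nu^{-\ex(\sigma)}$ has unitary central character. For irreducible $\sigma,\delta,\pi$ we use the following facts.
\begin{itemize}
\item[(J1)] The module $r_a(\sigma\rtimes\delta)$ is built from terms with general linear factor $\sigma_1\times\mu\times\sigma_3^*$. Here $\sigma_1$ is a left factor of $\sigma$, $\sigma_3$ is a right factor of $\sigma$, $\mu$ is a left factor of $\delta$, and each may be absent. If $a=\deg\sigma$, the only term with $\sigma_1=\sigma$ is $\sigma\otimes\delta$ \cite{Ta,Ban}.
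\item[(J2)] $\dim\Hom(\sigma\rtimes\delta,\pi)=\dim\Hom(\pi,\sigma^*\rtimes\delta)$, by duality and the involution of \cite{MVW}.
\item[(J3)] If $\mu$ is a left factor of $\pi$, then $\pi\hra\mu'\rtimes\delta'$ with $\mu',\delta'$ irreducible and $\mu'$ of the same support as $\mu$. This is Frobenius reciprocity.
\end{itemize}

\sub\label{S:tw} For a unipotent group $U$ with a character $\chi$, let $r_{U,\chi}$ denote the $(U,\chi)$-coinvariants twisted by $\delta_U^{-1/2}$. We use the $\ell$-sheaves of \cite{BZ76}; sections are always compactly supported. Suppose that $U$ is normal in $U'$, that $A=U'/U$ is a vector group, and that $\chi$ extends to $U'$. Then $r_{U,\chi}(\Pi)$ is the space of sections of a sheaf on the dual of $A$, with stalk $r_{U',\chi\alpha}(\Pi)\otimes\delta_A^{1/2}$ at $\alpha$. We call this \emph{expansion along $A$}.

We also use the following \emph{contraction principle}. If an element $z$ contracts a unipotent group $N$ and acts locally finitely on a smooth representation, then $N$ acts trivially on it. Indeed, a finite-dimensional $z$-stable subspace is fixed by an open subgroup $N_0$ of $N$, hence by all $z^iN_0z^{-i}$.

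Next we recall root exchange \cite{GRS}. Let $D$ be the unipotent radical attached to a flag in a general linear group, or to an isotropic flag in a classical group. Split the flag into blocks, and let $B,A,B'$ be consecutive blocks; $B'$ may be the non-degenerate middle block. Let $e_0\colon C\to C'$ be an isomorphism between direct summands of $B$ and $B'$. Define $D^+$ and $D^-$ in $D$ by the vanishing of the component in $\Hom(A,C)$, respectively in $\Hom(C',A)$. For a character $\chi$ of $D$ put $\chi'(u)=\chi(u)\psi_E(\tr\, e_0u_0)$, where $u_0$ is the component of $u$ in $\Hom(C',C)$. This is a character of both $D^+$ and $D^-$.

\begin{lemma}\label{L:ex}
There is an isomorphism $r_{D^+,\chi'}\cong r_{D^-,\chi'}$. It is equivariant for all automorphisms of the data and depends locally constantly on $\chi$.
\end{lemma}
\begin{proof}
Put $D^0=D^+\cap D^-$. The commutator, followed by $\chi'$, is a perfect pairing of $D^+/D^0$ with $D^-/D^0$. By the Stone--von Neumann theorem, $v\mapsto\int_{D^+/D^0}\chi'(u)^{-1}uv\,du$ is an isomorphism between the two spaces of coinvariants. The integral stabilizes on a compact set, locally uniformly in $\chi$. The moduli of the two quotients are inverse to each other, which accounts for the normalization.
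\end{proof}

\sub\label{S:speh} From now on we absorb $\nu^s$ into $\tau$ and write $\omega=\omega_\tau$. The support of $\tau\nu^{1/2}$ is $\{\eta,\eta\nu^{-1},\dots,\eta\nu^{1-l}\}$ for a cuspidal representation $\eta$ of $\GL_m$, where $k=ml$. \emph{Partitions always have at most $l$ rows.} Label the box in row $i$ and column $j$ by $\eta\nu^{j-i}$. For a partition or a skew shape $\lambda$, let $Z_\lambda$ be the irreducible representation attached by Zelevinsky \cite{Ze} to the multisegment formed by the rows. Then
\[\rho_n=\rho_n(\tau)=Z_{(n^l)}\nu^{-n/2}.\]
By \cite{KL}, the Jacquet modules $r_{(a,b)}(Z_\lambda)$ are the direct sums of the $Z_\mu\otimes Z_{\lambda/\mu}$ with $\mu\subseteq\lambda$ and $m|\mu|=a$, and similarly for skew shapes. So for a partition $\lambda$, the only cuspidal left factor of $Z_\lambda$ is $\eta$, and its cuspidal right factors are the labels of the removable boxes. By \cite[Theorem 8.1]{Ze}, the highest derivative of $\rho_n$ is the $k$-th one, and it equals $\rho_{n-1}\nu^{-1/2}$.

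\sub Let $L=\bigoplus L_i$ be a graded space of dimension $kn$, with an endomorphism $e$ of degree $-1$. Let $V(L)$ be the group of all $v\in\GL(L)$ for which $v-1$ raises degrees. Put
\[\psi_e(v)=\psi_E(\tr\,e(v-1)),\qquad\Wh(L,e)=r_{V(L),\psi_e}(\rho_n).\]
A \emph{chain} of length $p$ and width $t$ is a graded direct summand $C=C_1\oplus\dots\oplus C_p$ of $(L,e)$ on which $e$ induces isomorphisms $C_{i+1}\to C_i$ of $t$-dimensional spaces. Its automorphism group is $\GL(C_1)$. The next lemma is closely related to the transition between models of Speh representations in \cite{LMa}.

\begin{lemma}\label{L:chain}
\begin{enumerate}
\item If $e^k\ne0$, then $\Wh(L,e)=0$.
\item Let $L=C\oplus L'$, where $C$ is a chain of length $k$ and width $t$ which reaches the lowest degree of $L$. Let $L''$ be the sum of the $L_i$ lying above $C$. Then
\[\Wh(L,e)\cong\Wh(L',e)\otimes\omega(\det g)\,|\det g|^{\dim L''/2}\,|{\det}_{L''}|^{-t/2},\qquad g\in\GL(C_1).\]
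The isomorphism is natural in $(L',e)$ and locally constant in $e|_{L'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=C\oplus L'$ with $C$ a chain in degrees $1,\dots,p$, and suppose that $L_i=0$ for $i<1$. For $1\le j\le p$ let $V_j$ be the unipotent radical of the flag with blocks
\[\dots,\ L_{j+2},\ L_{j+1},\ C_j\oplus L'_{\le j},\ C_{j-1},\ \dots,\ C_1 .\]
Thus $V_1=V(L)$. For $j<p$, apply Lemma \ref{L:ex} to the blocks $L_{j+1},L'_{\le j},C_j$ and to $e\colon C_{j+1}\to C_j$. Then take coinvariants for $V(L'_{\le j})$. This replaces $V_jV(L'_{\le j})$ by $V_{j+1}V(L'_{\le j+1})$. Therefore
\begin{equation}\label{E:phi}
\Wh(L,e)\cong r_{V(L')\ltimes\Hom(C_p,L''),\,\psi_e}(\Phi),
\end{equation}
where $\Phi$ is the twisted Jacquet module of $\rho_n$ for the blocks $L'\oplus C_p,C_{p-1},\dots,C_1$. In width one, $\Phi=(\Phi^-)^{p-1}\rho_n$ in the notation of \cite{BZ77}. It vanishes if $p>k$. If $p=k$ it is $\Psi^+(\rho_{n-1}\nu^{-1/2})$, so $\GL(L')$ acts by $\rho_{n-1}$. Comparing central characters shows that $\GL(C_1)$ then acts by $\omega$.

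If $e^k\neq0$, the graded Jordan decomposition gives a chain of width one and length $p>k$. Merge all blocks below it into its lowest block. This only shrinks the unipotent group, so (1) follows from \eqref{E:phi}.

For (2) we claim that $\Phi=\rho_{n-t}\otimes\omega\circ\det$. Given this, $\Hom(C_k,L')$ acts trivially by the contraction principle, and the modulus of $\Hom(C_k,L'')$ in \eqref{E:phi} gives the stated twist. The claim, and hence (2), has been shown in width one. In general, apply the width one case $t$ times to $\Phi$. It shows that $\GL(L')$ acts by $\rho_{n-t}$ and that the diagonal torus of $\GL(C_1)$ acts by $\omega\circ\det$. Schur's lemma gives the claim.
\end{proof}

\sub Let $A$ and $B$ have dimension $t$. For $x\in\Hom(A,B)$ let $(L,e_x)$ be the graded space $A\to B\to\dots\to B$ with $k-1$ copies of $B$. The first arrow is $x$ and the others are identities. Let $K_t$ be the space of sections of the sheaf on $\Hom(A,B)$ with stalks
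\[\Wh(L,e_x)\otimes\nu_A^{t/2}\,\nu_B^{-t/2}\,\omega({\det}_B)^{-1}.\]
It is a representation of $\GL(A)\times\GL(B)$. For $k=1$ it is a twist of the Schwartz space of $\Hom(A,B)$. By Lemma \ref{L:chain}, the sections over the invertible $x$ form the regular representation $S(\GL_t)$.

\begin{lemma}\label{L:K}
There is a set $\Lambda_t$ of partitions $\lambda$ with $m|\lambda|=t$ such that the following hold.
\begin{enumerate}
\item The stalk of $K_t$ at $0$ is $\bigoplus_{\lambda\in\Lambda_t}Z_\lambda\otimes Z_\lambda^\vee$.
\item For $\lambda\in\Lambda_t$, every $\GL(A)$-morphism $K_t\to Z_\lambda$ vanishes on $S(\GL_t)$.
\item As a representation of $\GL(A)$, the space of sections over the maps of corank $j>0$ is a sum of representations $Z_\kappa\times\Sigma$, with $\kappa\in\Lambda_j$ and $\Sigma$ smooth.
\item In characteristic $0$, $\Lambda_t$ contains every $\lambda$ with $m|\lambda|=t$.
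\end{enumerate}
\end{lemma}
\begin{proof}
By \S\ref{S:speh} the stalk at $0$ is $\bigoplus_{m|\lambda|=t}Z_\lambda\otimes B_\lambda$. Here $B_\lambda$ is a twist of the Whittaker module of $Z_{(t^l)/\lambda}$ for the orbit $((k-1)^t)$.

We claim that $K_t$ is also the space of sections of a sheaf on $\Hom(B,A)$, with stalk
\[\Wh(B\to\dots\to B\xrightarrow{y}A)\otimes\nu_A^{-t/2}\,\nu_B^{t/2}\,\omega({\det}_B)^{-1}\]
at $y$. For $k=1$ this is the Fourier transform. For $k\ge2$, expansion along $\Hom(B,A)$ identifies $K_t\otimes\omega(\det_B)$ with the twisted Jacquet module of $\rho_t$ for the blocks $A\oplus B,B,\dots,B$. Lemma \ref{L:ex} moves $A$ into the last block. Expansion along $\Hom(A,B)$ then proves the claim.

The invertible $y$ contribute $S(\GL_t)$. If $y$ is not invertible, the unipotent radical of the stabilizer of $\mathrm{im}\,y$ in $\GL(A)$ acts trivially on the stalk. Indeed, a non-trivial character of it would give $e^k\neq0$. So the stratum of $y$ is parabolically induced, and $\GL(A/\mathrm{im}\,y)$ acts through right factors of $\rho_t\nu^{-t/2}$. These have $\eta\nu^{-l}$ in their support, while $Z_\lambda$ does not.

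It follows that the $\GL(B)$-smooth part of $\Hom_{\GL(A)}(K_t,Z_\lambda)$ embeds in the irreducible representation $Z_\lambda$. It contains $B_\lambda^\vee$. Hence either $B_\lambda=0$, or $B_\lambda=Z_\lambda^\vee$ and all smooth morphisms factor through the stalk at $0$. Averaging over small open subgroups of $\GL(B)$ removes the smoothness assumption. This gives (1) and (2).

At a map $x$ of corank $j$, Lemma \ref{L:chain} removes a chain of width $t-j$. So $\GL(\ker x)$ acts on the stalk through the $Z_\kappa\nu^{(t-j)/2}$ with $\kappa\in\Lambda_j$. The contraction principle now gives (3).

For (4), note that the segments of $Z_{(t^l)/\lambda}$ have length at most $t$. By \cite[II.2]{MW87}, its wave-front set is therefore the closure of an orbit whose partition has at most $t$ parts. This closure contains $((k-1)^t)$. For general linear groups, every orbit in the wave-front set has a non-zero Whittaker module \cite{GGS}. So $B_\lambda\neq0$.
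\end{proof}

\section{Filtrations}
Put $\Pi=\Ind_P^{G(\V)}\rho_n$ and $G'=G(W')$. Let $M=M_W(\tau)$ be $r_{U,\psi_e}(\Pi)$, twisted by $\omega^{-1}$ on the first factor $G$. For irreducible $\pi$ set
\[\mathbf m(\pi)=\dim\Hom_{G\times G'}(M,\pi^\vee\otimes\pi).\]
The dimension in Theorem \ref{T:A} is $\mathbf m(\omega\pi^\vee)$.

\sub Consider any grading of $\V$ for which $\V_i$ pairs only with $\V_{-i}$, and any skew-adjoint map $f$ of degree $-1$. Define $U$ and $\psi_f$ as in the introduction.

\begin{lemma}\label{L:geo}
\begin{enumerate}
\item If $f^{2k}\neq0$, then $r_{U,\psi_f}(\Pi)=0$.
\item Suppose that $f^k$ is injective on $\V_i$ for all $i>0$. Then $r_{U,\psi_f}(\Pi)$ is the space of sections of a sheaf on the Lagrangian Grassmannian of $\V_0$. Its stalk at $L_0$ is $\Wh(L_0\oplus\V_{<0},f)\otimes\delta_{P(L_0)}^{1/2}$, where $P(L_0)$ is the stabilizer of $L_0$ in $G(\V_0)$.
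\end{enumerate}
\end{lemma}
\begin{proof}
Each $U$-orbit of Lagrangians of $\V$ contains exactly one graded Lagrangian $L$. Stratify by the dimensions of the $L_i$. The contribution of a stratum is the space of sections of a sheaf on its set of graded Lagrangians. The stalk at $L$ is the space of $\psi_f$-coinvariants of $\rho_n$ under the stabilizer of $L$ in $U$.

This stalk vanishes unless $\psi_f$ is trivial on the elements of $U$ fixing $L$ pointwise. That condition means $fL\subseteq L$. The stalk is then $\Wh(L,f)$ up to a twist, so it vanishes unless $f^kL=0$. By duality $f^k$ then kills $\V/L$ as well, which proves (1).

Under the hypothesis of (2), $f^kL=0$ forces $L=L_0\oplus\V_{<0}$. So only the open stratum contributes. The modulus is the one for the open orbit in the Geometric Lemma \cite[5.2]{BZ77}.
\end{proof}

Thus $M$ is a space of sections over the Lagrangians $L_0$ of $W\oplus W'$. Let $M_t$ consist of the sections supported where $\dim(L_0\cap W')\le t$.

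\begin{prop}\label{P:KR}
We have $M_0\cong S(G)$. For $1\le t\le$ the Witt index of $W$,
\[M_t/M_{t-1}\cong\bigoplus_{\lambda\in\Lambda_t}\sigma_\lambda,\qquad
\sigma_\lambda=\Ind_{P_t\times P_t}^{G\times G'}\big({}^{\mathfrak c}Z_\lambda\otimes Z_\lambda\otimes S(G_t)\big).\]
\end{prop}
\begin{proof}
The $L_0$ with $\dim(L_0\cap W')=t$ form the orbit of $X\oplus Y\oplus\Delta W_t$, where $Y\subseteq W'$ is the copy of $X$. The stabilizer is $(\GL(X)\times\GL(Y)\times\Delta G_t)\ltimes(N_t\times N_t)$, see \cite[\S1]{KR}.

The subspace $X\oplus\Delta W_t$ generates a chain of length $k$. A complement is $Y\xrightarrow{0}X^*\to\dots\to X^*$. By Lemma \ref{L:chain} and the formula $\delta_{P(L_0)}=\nu^{n-\epsilon_0}$, the stalk of $M$ is the stalk of $K_t$ at $0$, for $A=Y$ and $B=X^*$, twisted by $\delta_{P_t\times P_t}^{1/2}$. The group $\Delta G_t$ acts trivially on it. So does $N_t\times N_t$, by the contraction principle. Now use Lemma \ref{L:K}(1) and induce in stages.
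\end{proof}

\sub Let $Y\subseteq W'$ be totally isotropic of dimension $t$. Jacquet functors of $M$ are always taken with respect to $G'$. Let $M^Y$ consist of the sections supported on the open set where $L_0\cap W'\cap Y^\perp=0$. Then $M_0\subseteq M^Y\subseteq M_t$. For $k=1$ the following slice appears in \cite{D1,D3}.

\begin{lemma}\label{L:slice}
Let $\GL(Y)$ act on $K_t$ through $A=Y^*$, and trivially on $S(G)$. There is a $\GL(Y)$-equivariant surjection $S(G)\otimes K_t\to r_t(M^Y)$ which maps $S(G)\otimes S(\GL_t)$ onto $r_t(M_0)$.
\end{lemma}
\begin{proof}
Send $L_0$ to the image of $L_0\cap Y^\perp$ in $W\oplus W'_t$. This fibres our open set over the $G$-orbit of $X\oplus\Delta W_t$. For $x\in\Hom(Y^*,X^*)$ put
\[L(x)=\{(xy,y):y\in Y^*\}\oplus\{(v,x'v):v\in X\}\oplus\Delta W_t ,\]
where $x'\colon X\to Y$ is the unique map that makes $L(x)$ isotropic. The map $(u,x)\mapsto uL(x)$ identifies $N_t\times\Hom(Y^*,X^*)$ with the fibre over $X\oplus\Delta W_t$.

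The projection $L(x)\to W$ is $x\oplus1\oplus1$. By Lemma \ref{L:chain}, the sheaf on the slice $\{L(x)\}$ is therefore that of $K_t$, up to a twist. Consider this twist on $\GL(A)$. The factor $\delta_{P(L_0)}^{1/2}$ gives $\nu_A^{(n-\epsilon_0)/2}$. Normalized integration over $N_t$ gives $\nu_A^{-(n-t-\epsilon_0)/2}$. Their product is $\nu_A^{t/2}$, as in the definition of $K_t$. So $r_t(M^Y)$ is compactly induced, in the variable $G$, from $K_t$. The invertible $x$ correspond to $M_0$.
\end{proof}

\sub Let $Z'_\mu$ be defined like $Z_\mu$, with $\tau^*$ in place of $\tau$. Let $\mathcal E$ be the set of irreducible constituents of the products $Z_\mu\times Z'_{\mu'}$, with $\mu,\mu'$ not both empty. The support of each member of $\mathcal E$ contains $\eta$ or $\eta^*\nu^l$. By (J1), every left factor of $\Pi$ lies in $\mathcal E$ after a twist by $\nu^{n/2}$.

\begin{prop}\label{P:jac}
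The representation $r_t(M)$ of $G\times\GL_t\times G'_t$ has a filtration with subquotients $J_0,\dots,J_t$, where
\[J_0\cong\Ind_{P_t}^G\big(S(\GL_t)\otimes M_{W_t}(\tau)\big)\]
is a subrepresentation. For $a>0$, the $\GL_t$-representation $J_a$ is parabolically induced from a representation of $\GL_a\times\GL_{t-a}$ all of whose irreducible $\GL_a$-subquotients lie in $\mathcal E$.
\end{prop}
\begin{proof}
Up to the twist by $\omega$, we have $r_t(M)=r_{UN_t,\psi_e}(\Pi)$. Apply Lemma \ref{L:ex} to the blocks $W[1],Y,W[0]\oplus W_t'$, then to $W[2],Y,W[1]$, and so on. After $k-1$ steps, $Y$ lies in the same block as $W[k-1]$.

Now expand along $\Hom(W[k-1],Y)$. This gives a sheaf on $\Hom(Y,W)$. Its stalk at $\alpha$ is $r_{U',\psi_f}(\Pi)\otimes\nu_Y^{n/2}$. Here $U'$ belongs to the grading that puts $Y$ in degree $k$ and $Y^*$ in degree $-k$, and $f=e+\alpha-\alpha^*$. Let $J_a$ be the space of sections over the maps with $\dim\ker\alpha=a$.

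Suppose that $Y_0=\ker\alpha\ne0$. The group $\Hom(Y/Y_0,Y_0)$ acts trivially on the stalk, by Lemma \ref{L:geo}(1). Indeed, a non-trivial character would give a non-zero composite
\[Y_0\to Y/Y_0\to W[k-1]\to\dots\to W[1-k]\]
of $2k$ arrows. Hence $J_a$ is parabolically induced from the stabilizer of $Y_0$. As a $\GL(Y_0)$-module, the inducing representation is a quotient of a sum of copies of $r_a(\Pi)\nu^{n/2}$. This proves the last assertion.

Suppose next that $\alpha$ is injective, with image $X$. Lemma \ref{L:geo}(2) applies, with $\V_0=W\oplus W'_t$. By Lemma \ref{L:chain}(1), the stalk at $L_0$ vanishes unless $X\perp L_0$, that is, unless $X\subseteq L_0$. So $X$ must be totally isotropic. Such maps $\alpha$ form one orbit, with stabilizer $P_t\times G_t'$. Moreover $L_0=X\oplus L_{00}$ for a Lagrangian $L_{00}$ of $W_t\oplus W_t'$.

The graded Lagrangian attached to $L_0$ is the sum of three pieces:
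\begin{itemize}
\item the chain $X^*[-1]\to\dots\to X^*[1-k]\to Y^*$;
\item the chain $X[0]\to\dots\to X[1-k]$;
\item the graded Lagrangian attached to $L_{00}$ in the construction of $M_{W_t}(\tau)$.
\end{itemize}
Remove the two chains, in this order, by Lemma \ref{L:chain}(2). For $g\in\GL(X)$ this produces the twist
\[\omega(\det g\det g^*)\,|\det g|^{-n/2}\,|{\det}_{L_{00}}|^{-t/2}.\]
The first factor cancels against the twist in the definition of $M$, and the second against $\nu_Y^{n/2}$. The third turns $\delta_{P(L_0)}^{1/2}$ into $\delta_{P_t}^{1/2}(g)\,\delta_{P(L_{00})}^{1/2}$. These isomorphisms are natural and locally constant in $L_{00}$. So the stalk at $\alpha$ is $\delta_{P_t}^{1/2}\otimes M_{W_t}(\tau)$, on which $N_t$ acts trivially by the contraction principle. This gives $J_0$.
\end{proof}

\begin{cor}\label{C:red}
Let $\pi\hra\sigma\rtimes\delta$, with $\pi,\sigma,\delta$ irreducible and $\deg\sigma=t$. Suppose that
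\begin{enumerate}
\item[(a)] no right factor of $\sigma$ lies in $\mathcal E$;
\item[(b)] the part of $r_t(\sigma\rtimes\delta)$ with the support of $\sigma$ is $\sigma\otimes\delta$.
\end{enumerate}
Then $\mathbf m(\pi)\le\mathbf m(\delta)$.
\end{cor}
\begin{proof}
Let $\Theta(\pi)$ be the $G$-smooth part of $\Hom_{G'}(M,\pi)$, so that $\mathbf m(\pi)=\dim\Hom_G(\pi,\Theta(\pi))$. By (a) and Bernstein reciprocity, $\Hom_{\GL_t}(J_a,\sigma)=0$ for $a>0$. Restriction to $J_0$ therefore gives
\[\Theta(\pi)\hra\Theta(\sigma\rtimes\delta)\hra\sigma\rtimes\Theta(\delta).\]
By (b) and Frobenius reciprocity, $\Hom_G(\pi,\sigma\rtimes\Theta(\delta))=\Hom_{G_t}(\delta,\Theta(\delta))$.
\end{proof}

\sub Replace $\tau$ by $\tau\nu^z$. All the constructions above then come in flat families over $\mathcal A=\C[q^{\pm z}]$, where $q$ is the residue cardinality of $E$. We write $M(z)$ and $K_t(z)$ for them. Refine the filtration of Proposition \ref{P:KR} so that its subquotients are $S(G)$ and the $\sigma_\lambda$.

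\begin{lemma}\label{L:fam}
Let $\pi$ have finite length.
\begin{enumerate}
\item The natural map $S(G)\to\pi^\vee\otimes\pi$ extends uniquely to a rational family of morphisms $\ZZ_\pi(z)\colon M(z)\to\pi^\vee\otimes\pi$, and this family has a common denominator. In particular $\mathbf m(\pi)\ge1$ for irreducible $\pi$.
\item At the step $\sigma_\lambda$ of the filtration, the order of the pole of $\ZZ_\pi$ at $z_0$ can grow only if $Z_\lambda^*\nu^{-z_0}$ is a left factor of $\pi$. It grows by at most one if $\GL_t$ acts semisimply on the part of $r_t(\pi)$ with the support of this factor.
\item The analogue of (2) holds for rational families of $\GL(A)$-morphisms $K_t(z)\to\sigma$, with $\sigma$ of finite length and the filtration of Lemma \ref{L:K}(3). The condition is now that $Z_\kappa\nu^{z_0}$ is a right factor of $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
A uniformizer in the centre of $\GL_t$ acts on $Z_\lambda\nu^z$ by a constant times $q^{-tz}$. On $\bar r_t(\pi)$ it satisfies a fixed polynomial equation. By Bernstein reciprocity, a non-zero element of $\mathcal A$ therefore kills the $\mathcal A$-linear $\Hom$ and $\mathrm{Ext}^1$ from $\sigma_\lambda$ to $\pi^\vee\otimes\pi\otimes\mathcal A$. This proves the first claim. The leading coefficient of $\ZZ_\pi$ at $z=0$ is a non-zero morphism, so $\mathbf m(\pi)\ge1$.

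Put $\varepsilon=z-z_0$, and suppose that the pole has order $N$ before the step $\sigma_\lambda$. Then $\ZZ_\pi$ induces a morphism from $\sigma_\lambda$ to $\pi^\vee\otimes\pi\otimes\C((\varepsilon))/\varepsilon^{-N}\C[[\varepsilon]]$. By Bernstein reciprocity it is zero unless $Z_\lambda\nu^{z_0}$ occurs in $\bar r_t(\pi)$. In the semisimple case, comparing the two actions of the uniformizer shows that $\varepsilon$ kills it. This proves (2), and the same argument proves (3).
\end{proof}

If $\pi=\sigma\nu^w\rtimes\delta$ varies with $w$, the proof of (1) works over $\C[q^{\pm z},q^{\pm w}]$. Its denominator does not vanish identically for any fixed $w$.

\section{Behavior on a self-dual boundary component}
In this section $\lambda$ is a single row or a single column, and $Z=Z_\lambda$ satisfies $Z\cong Z^*$. Let $t$ be the degree of $Z$. We use the standard properties of intertwining operators \cite[IV]{Wa}. Families of induced representations are realized on a fixed space, by restriction to a good maximal compact subgroup.

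\sub Let $R(w)\colon Z\nu^w\times Z\to Z\times Z\nu^w$ be the standard intertwining operator.

\begin{lemma}\label{L:R}
We have $R(w)=cw^{-1}(1+wR_1+\cdots)$ with $c\in\C^\times$. The first copy of $\GL_t$ does not act semisimply on the part of $r_{(t,t)}(Z\times Z)$ with the support of $Z$.
\end{lemma}
\begin{proof}
The representation $Z$ is unitary and $Z\times Z$ is irreducible. So the normalized operator is a non-zero scalar at $w=0$ \cite[I]{MW89}. Up to a unit, the normalizing factor is $L(w,Z\times Z^\vee)/L(1+w,Z\times Z^\vee)$. For a column, $Z$ is square-integrable and this ratio has a simple pole. For a row of length $a$, the numerator has a pole of order $a$ and the denominator one of order $a-1$.

The corresponding part of $r_{(t,t)}(Z\nu^w\times Z)$ is an extension of $Z\nu^w\otimes Z$ by $Z\otimes Z\nu^w$. Let $\zeta$ be a central uniformizer of the first $\GL_t$, minus its eigenvalue on the quotient. If $\zeta$ vanished at $w=0$, then $\zeta/w$ would give a holomorphic retraction onto the subrepresentation. By Frobenius reciprocity $R(w)$ would then be holomorphic at $0$, which it is not.
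\end{proof}

\sub For irreducible $\pi$, let $Z\otimes Q$ be the largest quotient of $r_t(\pi)$ on which $\GL_t$ acts by a multiple of $Z$.

\begin{lemma}\label{L:Q}
If $Q\ne0$, then $Q$ has a unique irreducible quotient, and this quotient occurs in $Q$ with multiplicity one.
\end{lemma}
\begin{proof}
Frobenius reciprocity embeds $\pi$ in $Z\rtimes Q$. For a representation $\Sigma$ of finite length, let $T_\Sigma(w)\colon Z\nu^w\rtimes\Sigma\to Z\nu^{-w}\rtimes\Sigma$ be the standard intertwining operator. It is natural in $\Sigma$. Write
\[T_Q(w)=w^{-N}(K+wK_1+\cdots),\qquad K\neq0 .\]
Then $K$ is a $G$-endomorphism of $Z\rtimes Q$.

Regard $Z\times Z\rtimes Q$ as a space of functions with values in $Z\otimes(Z\rtimes Q)$, and let $K$ and $K_1$ act on the values. The operator $T_{Z\rtimes Q}(w)$ factors as $R(w)T_Q(w)R(w)$. So, up to a constant, it equals
\[w^{-N-2}\big(K+w(K_1+R_1K+KR_1)+\cdots\big).\]
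By naturality, every coefficient preserves $Z\rtimes\pi$. The first coefficient shows that $K$ preserves $\pi$, so it acts there by a scalar $\kappa$. The second then shows that
\[K_1v+(K+\kappa)R_1v\in Z\rtimes\pi\qquad\text{for all }v\in Z\rtimes\pi .\]
Evaluating at the identity, we obtain
\begin{equation}\label{E:key}
(K+\kappa)\big((R_1v)(1)\big)\in Z\otimes\pi\qquad\text{whenever }v\in Z\rtimes\pi\text{ and }v(1)=0 .
\end{equation}

We show that these vectors $(R_1v)(1)$ fill $Z\otimes(Z\rtimes Q)$. The elements of $Z\rtimes\pi$ are sections over the totally isotropic $t$-spaces in $X_1\oplus W\oplus X_1^*$. Let $O$ be the locally closed set of those which lie in $X_1^\perp$ and meet $X_1$ trivially. Take $v$ vanishing on $\overline O\setminus O$. Then $v(1)=0$, and $c\,(R_1v)(1)$ is the convergent integral that defines $(R(0)v)(1)$. This integral is the map of the Geometric Lemma for the orbit $O$, which is onto $Z\otimes$-twisted induction of $r_t(\pi)$, namely onto $\Ind_{\GL_t\times P_t}^{\GL_t\times G}(Z\otimes r_t(\pi))$ with the two copies of $\GL_t$ interchanged. It is followed by the map induced by $r_t(\pi)\twoheadrightarrow Z\otimes Q$. Both maps are surjective, as claimed.

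By \eqref{E:key}, the image of $K+\kappa$ thus lies in $\pi$. If $K+\kappa$ were $0$, restricting to $\pi$ would give $\kappa=0$ and hence $K=0$. So the image of $K+\kappa$ is exactly $\pi$.

The operator $K+\kappa$ preserves the filtration of $Z\rtimes Q$ induced by a composition series of $Q$. The map it induces on a graded piece $Z\rtimes\pi'$ depends only on the isomorphism class of $\pi'$: it is $\kappa$ plus the coefficient of $w^{-N}$ in $T_{\pi'}(w)$. As the image of $K+\kappa$ has length one, at most one graded piece carries a non-zero map.

If $\pi'$ is a quotient of $Q$, then $\pi$ maps injectively to $Z\rtimes\pi'$. So the map induced on $Z\rtimes\pi'$ is non-zero. Hence $\pi'$ is unique and occurs only once.
\end{proof}

\begin{prop}\label{P:bd}
For irreducible $\pi$ we have $\dim\Hom_{G\times G'}(\sigma_\lambda,\pi^\vee\otimes\pi)\le1$.
\end{prop}
\begin{proof}
Put $J=\Hom_{\GL_t}(Z,\bar r_t(\pi))$. By Bernstein reciprocity and the identity $\bar r_t(\pi^\vee)=r_t(\pi)^\vee$, our space is
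\[\Hom_{G_t\times G_t}(S(G_t),Q^\vee\otimes J)=\Hom_{G_t}(Q,J).\]
By (J2) and Lemma \ref{L:Q}, the socle of $J$ is the unique irreducible quotient $\pi'$ of $Q$. The image of a non-zero map $Q\to J$ has $\pi'$ as its socle and as its cosocle, and contains $\pi'$ only once. So the image is $\pi'$, and the map is unique up to a scalar.
\end{proof}

\section{Proof of Theorem \ref{T:A}}
\sub For irreducible $\pi$, let $D(\pi)$ be the set of non-empty partitions $\lambda$ such that $\pi\hra Z_\lambda^*\rtimes\delta$ for some irreducible $\delta$. By Bernstein reciprocity and (J2), $\sigma_\lambda$ maps non-trivially to $\pi^\vee\otimes\pi$ only if $\lambda\in D(\pi)$.

\begin{lemma}\label{L:end}
Suppose that $D(\pi)$ is empty, or that $D(\pi)=\{\lambda\}$ with $\lambda$ a row or a column and $Z_\lambda\cong Z_\lambda^*$. Then $\mathbf m(\pi)\le1$.
\end{lemma}
\begin{proof}
If $D(\pi)$ meets no $\Lambda_t$, a morphism $f\colon M\to\pi^\vee\otimes\pi$ is determined by its restriction to $S(G)$. This restriction is unique up to a scalar.

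Otherwise $\lambda\in\Lambda_t$ for some $t$. Suppose that $f(M_0)\neq0$, so that $f(M_0)=\pi^\vee\otimes\pi$. Compose with $r_t(\pi)\to Z_\lambda^*\otimes\delta$ and with linear forms on $\pi^\vee$ and $\delta$. This gives a $\GL(Y)$-morphism $r_t(M)\to Z_\lambda^*$ which is non-zero on $r_t(M_0)$. Lemma \ref{L:slice} turns it into a morphism $K_t\to Z_\lambda$ which is non-zero on $S(\GL_t)$. This contradicts Lemma \ref{L:K}(2).

So $f$ vanishes on $M_0$, hence on $M_{t-1}$, and it is determined by the map it induces on $\sigma_\lambda$. Now apply Proposition \ref{P:bd}.
\end{proof}

\sub By Lemma \ref{L:fam}(1) it remains to prove $\mathbf m(\pi)\le1$. We argue by induction on $\dim W$. It suffices to show that either Lemma \ref{L:end} applies, or Corollary \ref{C:red} applies with $t>0$. We first note one situation in which the corollary applies:
\begin{equation}\label{E:cusp}
\pi\text{ has a cuspidal left factor }\xi\text{ with }\xi\not\cong\xi^*,\ \xi\not\cong\eta,\ \xi\not\cong\eta^*\nu^l .
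\end{equation}
In this situation, write $\pi\hra\sigma\rtimes\delta$ with $\sigma=\xi\times\dots\times\xi$ and as many factors as possible. Condition (a) is clear. Condition (b) follows from (J1), because $\xi$ is not a left factor of $\delta$ and $\xi^*\not\cong\xi$.

For an integer $d$, the relation $\tau^*\cong\tau\nu^d$ is equivalent to $\eta^*\cong\eta\nu^{d-l}$. Since we are not at an exceptional point, there are three cases.

\textbf{Case 1: there is no such integer $d$.}

If $D(\pi)$ is empty, Lemma \ref{L:end} applies. Otherwise take $\lambda\in D(\pi)$ and a cuspidal left factor $\xi$ of $Z_\lambda^*$. Then $\xi=\eta^*\nu^j$ with $j\le l-1$. Since $\eta^*\notin\eta\nu^{\mathbb Z}$, condition \eqref{E:cusp} holds.

\textbf{Case 2: $d\le1$.}

Put $\beta=\ex(\tau\nu^{1/2})=(1-d)/2\ge0$. Summing labels column by column shows that $\ex(Z_\lambda)\ge\beta$, with equality only for $\lambda=(1^l)$. In the same way $\ex(Z'_\lambda)\ge1-\beta$.

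By the Langlands classification (see \cite{BJ} for orthogonal groups), $\pi$ is the unique irreducible subrepresentation of some $\Delta_1\times\dots\times\Delta_r\rtimes\pi_0$. Here $\pi_0$ is tempered, the $\Delta_i$ are essentially square-integrable, and $\ex(\Delta_1)\le\dots\le\ex(\Delta_r)<0$. Left factors of $\Delta_i$ have exponent at least $\ex(\Delta_i)$, and right factors have exponent at most $\ex(\Delta_i)$. Left factors of $\pi_0$ have exponent at least $0$.

Suppose that $\gamma=\ex(\Delta_j)\le-\beta$ for some $j$, and take $j$ maximal. Let $\sigma$ and $\delta$ be the irreducible subrepresentations of $\Delta_1\times\dots\times\Delta_j$ and of $\Delta_{j+1}\times\dots\times\Delta_r\rtimes\pi_0$. Then $\pi\hra\sigma\rtimes\delta$.

Right factors of $\sigma$ have exponent at most $\gamma$. Members of $\mathcal E$ have exponent at least $\min(\beta,1-\beta)>\gamma$. This gives (a). Left factors of $\delta$, and conjugate duals of right factors of $\sigma$, have exponent greater than $\gamma$. So every term in (J1) other than $\sigma\otimes\delta$ has a larger exponent than $\sigma$. This gives (b).

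If there is no such $j$, every left factor of $\pi$ has an exponent that is greater than $-\beta$ or non-negative. Then $D(\pi)$ is empty, or else $d=1$ and $D(\pi)=\{(1^l)\}$. In the latter case $Z_{(1^l)}=\tau\nu^{1/2}$ is conjugate self-dual. So Lemma \ref{L:end} applies.

\textbf{Case 3: $d\ge2$ and $l=1$.}

Partitions are now rows $(a)$. The representation $Z_{(a)}^*$ belongs to the segment $[\eta\nu^{d-a},\eta\nu^{d-1}]$, which ends in $\eta^*$. If $D(\pi)\subseteq\{(d)\}$, Lemma \ref{L:end} applies. If $(a)\in D(\pi)$ with $a>d$, then $\xi=\eta\nu^{d-a}$ satisfies \eqref{E:cusp}.

Suppose finally that $(a)\in D(\pi)$ with $a<d$. Repeating the embedding as long as possible, we get $\pi\hra\sigma\rtimes\delta$ with
\[\sigma=Z_{(a_1)}^*\times\dots\times Z_{(a_r)}^*,\qquad a_i<d,\]
and with no row of length less than $d$ in $D(\delta)$. The segments are nested, so $\sigma$ is irreducible. Its support contains neither $\eta$ nor $\eta^*\nu$, which gives (a).

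For (b), consider a term $\sigma_1\times\mu\times\sigma_3^*$ of (J1) with the support of $\sigma$. Every right factor of $\sigma$ has $\eta^*$ in its support. So $\sigma_3^*$ would contribute $\eta$, and it must be absent. If $\sigma_1\ne\sigma$, then for the same reason $\sigma_1$ has fewer copies of $\eta^*$ than $\sigma$. Hence $\eta^*$ is the top element of the support of $\mu$.

By the Zelevinsky classification, any irreducible representation with this support embeds in a product whose first factor is $Z_{(b)}^*$ for some $b<d$. By (J3) we get $(b)\in D(\delta)$, a contradiction. So (b) holds, and Theorem \ref{T:A} is proved. \qed

\section{Proof of Theorem \ref{T:B}}
Let $F$ have characteristic $0$, and let $\tau^*\cong\tau\nu^d$ with $l\ge2$ and $d\ge2$. By Lemma \ref{L:K}(4), all partitions of the right size occur in Proposition \ref{P:KR}.

\sub\label{S:choice} Suppose that $Z_\lambda\cong Z_\kappa^*$ for non-empty partitions $\lambda,\kappa$. Then $\lambda$ has a single removable box, and this box is labelled $\eta^*$. So $\lambda$ is a rectangle with $l-i$ rows and $d-i$ columns, where $0\le i<\min(l,d)$. Conversely, these rectangles give unitary, conjugate self-dual Speh representations.

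Let $\lambda_1\subset\lambda_2$ be the two smallest of these rectangles. Their shorter sides have lengths $1$ and $2$. Put $v=Z_{\lambda_1}$ and $u=Z_{\lambda_2}$, and let $t_1<t$ be their degrees.

Write $\eta=\eta_0\nu^{(l-d)/2}$, so that $\eta_0\cong\eta_0^*$. Let $W_{\rm an}$ be a space of dimension $0$ or $1$, orthogonal if $E=F$, and let $\delta$ be a character of $G(W_{\rm an})$. For suitable $\delta$, the point $\alpha\ge0$ at which $\eta_0\nu^\alpha\rtimes\delta$ reduces is $0$ in one of the two dimensions and $\frac12$ in the other \cite{Sh,Go}. Choose $W_{\rm an}$ and $\delta$ so that $\alpha\equiv(l-d)/2$ modulo $\mathbb Z$.

Let $W$ have Witt index $t$ and anisotropic kernel $W_{\rm an}$. Put $I_w=u\nu^w\rtimes\delta$.

\begin{lemma}\label{L:T}
The standard operator $T(w)\colon I_w\to I_{-w}$ is holomorphic and invertible at $w=0$.
\end{lemma}
\begin{proof}
Let $\eta_0\nu^{y_i}$ run over the support of $u$. The scalar $T(-w)T(w)$ is a product of factors of relative rank one. Its order of vanishing at $0$ is
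\[\sum_{i<j}o(y_i+y_j)+\sum_io'(y_i).\]
Here $o(0)=-2$, $o(\pm1)=1$, and $o$ is zero elsewhere. If $\alpha=0$, then $o'=0$. If $\alpha=\frac12$, then $o'(\pm\frac12)=1$ and $o'$ vanishes on the other elements of $\frac12+\mathbb Z$.

The $y_i$ are symmetric about $0$, with successive multiplicities $1,2,\dots,2,1$. The sum $\sum_{i,j}o(y_i+y_j)$ is minus the sum of the squares of the jumps of this multiplicity function, so it equals $-4$. Also $\sum_io(2y_i)$ is $-4$ if $\alpha=0$ and $4$ if $\alpha=\frac12$. The total order is therefore $0$ in both cases.

As $u\otimes\delta$ is unitary, $T(-w)$ is adjoint to $T(w)$ for imaginary $w$, up to a constant. So $T(w)$ is bounded on the imaginary axis near $0$. It is therefore holomorphic at $0$, and it is invertible there because the order is $0$.
\end{proof}

\sub We first bound the pole of the zeta integral from above.

\begin{lemma}\label{L:up}
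The family $\ZZ_{I_0}(z)$ has a pole of order at most $2$ at $z=0$.
\end{lemma}
\begin{proof}
We study $\ZZ(z,w)=\ZZ_{I_w}(z)$ near $(0,0)$. Comparing supports shows that $Z_\lambda^*\nu^{-z}$ can be a left factor of $I_w$ only if $z=\pm w$.

Let $z=\pm w\neq0$. By (J1) and \S\ref{S:choice}, only $\lambda_1$ and $\lambda_2$ give left factors. The relevant parts of the Jacquet modules of $I_w$ come from those of $u$, so the general linear group acts semisimply on them. By Lemma \ref{L:fam}(2),
\[h(z,w)=(z^2-w^2)^2\,\ZZ(z,w)\]
is holomorphic near $(0,0)$. For the same reason, $h(-w,w)$ factors through the quotient $\sigma_{\lambda_2}$ of $M(-w)$ when $w\ne0$.

This quotient is the sum of the representations $({}^{\mathfrak c}u\nu^{-w}\rtimes\delta'^\vee)\otimes(u\nu^{-w}\rtimes\delta')$, over the characters $\delta'$ of $G(W_{\rm an})$. The summand with $\delta'=\delta$ is $I_w^\vee\otimes I_{-w}$. Let $f_w$ be the projection onto this summand, followed by $1\otimes T(-w)$. For small $w\neq0$, (J1) shows that $f_w$ spans the morphisms $\sigma_{\lambda_2}\to I_w^\vee\otimes I_w$. Thus
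\[h(-w,w)=c(w)f_w\]
for a scalar function $c$, and $f_w$ is holomorphic at $0$ by Lemma \ref{L:T}.

Now take $\dim Y=t$. Restrict to $M^Y$, and compose with evaluation at the identity on the factor $I_w$. The map obtained from $f_0$ is non-zero. Indeed, the sections of $\sigma_{\lambda_2}$ that come from $M^Y$ are those supported on the open Bruhat cell in the second variable, and there $T(0)$ is given by its defining integral.

By Lemma \ref{L:slice}, the map obtained from $\ZZ(z,w)$ is made up of families of morphisms $K_t(z)\to u\nu^{-w}$ which are holomorphic on $S(\GL_t)$. The only $Z_\kappa$ that are right factors of $u$ are $v$ and $u$. By Lemma \ref{L:fam}(3), these families become holomorphic after multiplication by $(z+w)^2$. The remaining factor $(z-w)^2$ of $h$ then gives $c(w)=O(w^2)$. Hence $h(-w,w)=O(w^2)$.

By the uniqueness in Lemma \ref{L:fam}(1), the isomorphism $T(w)$ carries $\ZZ(z,w)$ to $\ZZ(z,-w)$. Lemma \ref{L:T} therefore gives $h(w,w)=O(w^2)$ as well. So $h$ vanishes to second order along two transversal lines, and its Taylor series has no constant or linear term. Thus $z^4\ZZ(z,0)=h(z,0)=O(z^2)$.
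\end{proof}

\sub The unitary representation $I_0$ is semisimple. Two disjoint copies of $\lambda_1$ fit into opposite corners of $\lambda_2$. By the Geometric Lemma, $v\times v$ is therefore a left factor of $I_0$. Let $\pi$ be an irreducible summand of $I_0$ which has this left factor.

\begin{lemma}\label{L:low}
The restriction of $\ZZ_\pi(z)$ to $M_{t_1}$ has a pole of order at least $2$ at $z=0$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the part of $r_{t_1}(\pi)$ with the support of $v$. This support is a segment with endpoint $\eta$, and $\eta$ is the only cuspidal left factor of $I_0$. So all $\GL_{t_1}$-constituents of $\Sigma$ are isomorphic to $v$ \cite[\S2]{Ze}. By Lemma \ref{L:R}, $\GL_{t_1}$ does not act semisimply on $\Sigma$. Hence there is a non-zero $\GL_{t_1}$-morphism $p\colon\Sigma\to v$ which kills the $\GL_{t_1}$-socle of $\Sigma$.

Now $M_0$ maps onto $\pi^\vee\otimes\pi$. Apply Lemma \ref{L:slice} with $\dim Y=t_1$, together with a linear form on $\pi^\vee$. From $\ZZ_\pi|_{M_{t_1}}$ we obtain a rational family of morphisms $\phi(z)\colon K_{t_1}(z)\to\Sigma$. It is holomorphic on $S(\GL_{t_1})$, and we can arrange that $p\circ\phi(0)$ is non-zero there. By Lemma \ref{L:K}(2), $p\circ\phi$ has a pole at $0$.

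Suppose that the pole of $\phi$ is simple. Its residue is a morphism $K_{t_1}/S(\GL_{t_1})\to\Sigma$ which is not killed by $p$. The only $Z_\kappa$ that is a right factor of $v$ is $v$ itself. By Lemma \ref{L:K}(3), the residue therefore factors through the stalk at $0$. This stalk is semisimple, so the residue takes values in the socle of $\Sigma$. This contradicts the choice of $p$.
\end{proof}

The family $\ZZ_\pi$ is a component of $\ZZ_{I_0}$. By Lemmas \ref{L:up} and \ref{L:low}, the value of $z^2\ZZ_\pi(z)$ at $0$ is a morphism $M\to\pi^\vee\otimes\pi$ which is non-zero on $M_{t_1}$. On the other hand, the composite
\[M\twoheadrightarrow\sigma_{\lambda_2}\twoheadrightarrow I_0^\vee\otimes I_0\twoheadrightarrow\pi^\vee\otimes\pi\]
is non-zero and vanishes on $M_{t_1}$. Hence $\mathbf m(\pi)\ge2$. The character $\omega$ of $G$ is unitary, so $\omega\pi^\vee$ is a representation as required in Theorem \ref{T:B}. \qed

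\end{document}
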